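\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\def\A{{\rm A}}
\def\B{{\rm B}}
\def\d{{\rm d}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nobreak\bigskip}

\title{\large{\bf Are there finitely many three-body motions\\ between two points of spacetime?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Two distinct positions and a flight time determine finitely many planar Keplerian arcs. We show that this fails for three bodies. In the planar problem with equal or nearly equal masses, any two nonflat triangles are joined by infinitely many collision-free solutions in any prescribed flight time which is long enough. Below an explicit flight time, the number of solutions is finite for generic ends. This second statement also holds in space, for all masses. For any number of bodies in the plane and any masses, the solutions with given ends and given flight time realize only finitely many braids.

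\sect{1. Introduction}

\citet{chenciner} put the following question to the International Congress of Mathematicians:

``Given two configurations, -- possibly with collisions -- of $n$ point masses in $\R^3$ (resp.\ $\R^2$) and a positive real number $T$, does there exist a solution of the Newtonian $n$-body problem which connects them in the time $T$?''

The answer is yes, because a path of least action has no intermediate collision \citep{marchal,chenciner}. One then wishes to count the solutions. For two bodies this is Lambert's problem, and the count was completed by \citet{AlU} after the work of \citet{simo}. In the plane only finitely many numbers of half-turns occur, and each occurs at most twice. We do not know of any earlier decision between a finite and an infinite number for three bodies.

The first half of the Keplerian answer survives for any number of bodies. The initial velocities are bounded, and only finitely many braids occur. The second half does not. Three bodies can perform the same braid in infinitely many ways, with the same ends and the same flight time, and this happens for all nonflat ends once the flight time is long.

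Our solutions pass near triple collision, and their itinerary is a known one. \citet{devaney} and \citet{moeckel81} studied the isosceles orbits which leave an equilateral shape and spiral towards a collinear one. \citet{moeckel89} chained such orbits by means of a small angular momentum, and \citet{MM} deduced that all the reduced free homotopy classes are realized when the masses are nearly equal. In these chains the number of oscillations is bounded first, and the angular momentum is then taken small enough. The ends, the flight time and the total rotation are not prescribed.

Here the rotation is the main difficulty. An infinite family must have an angular momentum $J$ tending to zero, and yet each of its members must bring the triangle to the required orientation. We let the number of oscillations grow like $\log(1/J)$. The oscillations then begin when the size of the triangle is comparable to $J^2$, and at this size $J$ produces an adjustable rotation which does not tend to zero. This rotation is governed by a constant $\kappa$, and we prove by an elementary inequality that $\kappa>0$.

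\sect{2. Statement of the main results}

{\bf 2.1. Definitions.} We consider $N\geq 2$ bodies in $\R^d$, $d\geq2$, with positive masses and with center of mass at the origin. We use the mass scalar product and set
$$r=\|q\|,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad H=\frac12\|\dot q\|^2-U.$$
The restriction of $U$ to the sphere $r=1$ is called $V$. An {\it arc} from $\A$ to $\B$ with {\it flight time} $T$ is a collision-free solution of $\ddot q=\nabla U$ on $[0,T]$ with $q(0)=\A$ and $q(T)=\B$. It is {\it nondegenerate} if $\partial q(T)/\partial\dot q(0)$ is invertible. If $d=2$, its {\it type} is its braid, that is, its homotopy class among the collision-free paths from $\A$ to $\B$. Three masses are {\it nearly equal} if their ratios lie in a certain neighborhood of $1$. This neighborhood does not depend on $\A$, $\B$ or $T$.

{\bf 2.2. Theorem (long flight times).} Consider the planar three-body problem with nearly equal masses. For any two nonflat triangles $\A$ and $\B$ there is a number ${\cal T}$ such that, for every $T>{\cal T}$, there are infinitely many arcs from $\A$ to $\B$ with flight time $T$.

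{\bf 2.3. Theorem (short flight times).} Consider the spatial three-body problem with any masses, or the planar one with nearly equal masses. Fix $T>0$ and let $V_L=\min V$. The open set of pairs $(\A,\B)$ satisfying
\begin{equation}\label{short}
2T^2\min\bigl(U(\A),U(\B)\bigr)^3<V_L^2
\end{equation}
contains a relatively closed set of measure zero, outside of which the number of arcs from $\A$ to $\B$ with flight time $T$ is finite and locally constant. All these arcs are nondegenerate.

{\bf 2.4. Theorem (any number of bodies).} Let $N$, $d$ and the masses be arbitrary. Let $(\A,\B,T)$ vary in a compact set on which $\A$ and $\B$ are collision-free and $T>0$. The terminal velocities of the arcs, their actions, and the lengths of the spherical curves $t\mapsto(q_i-q_j)/r_{ij}$ are bounded. If $d=2$, the arcs with given $(\A,\B,T)$ have only finitely many types.

{\bf Proofs.} Theorem 2.4 is proved in \S3, Theorem 2.2 in \S\S4--7 and Theorem 2.3 in \S8.

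{\bf 2.5. Corollary.} In the situation of Theorem 2.2, infinitely many arcs have the same type.

{\bf 2.6. Remark.} We do not decide whether Theorem 2.2 extends to arbitrary masses, to triangles which are not coplanar, or to $N\geq4$. Nor do we locate the flight time at which the number becomes infinite.

\sect{3. Bounds for any number of bodies}

{\bf 3.1. The energy and the action.} With $I=r^2$ we have $\ddot I=\|\dot q\|^2+2H=4H+2U$. From $\ddot I\geq4H$ and $I(T/2)\geq0$ we get the upper bound in
\begin{equation}\label{Hb}
-\min\bigl(U(\A),U(\B)\bigr)\leq H\leq\bigl(\|\A\|^2+\|\B\|^2\bigr)/T^2.
\end{equation}
The lower bound is obvious. So the terminal velocities are bounded, and so is the quantity $b=\langle q,\dot q\rangle\big|_0^T$ of \citet{AlU}. Integrating $\ddot I$ shows that the action is $2b-3HT$. It is bounded. Consequently the arcs are uniformly bounded and uniformly H\"older continuous.

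To bound the lengths we use an induction which introduces an exterior force: $\ddot q=\nabla U+f(t)$. Following \citet{mcgehee}, set $q=r\sigma$ and $\d t=r^{3/2}\d\tau$. A prime denotes $\d/\d\tau$. With $r'=vr$ and $u=\sigma'$,
\begin{equation}\label{mg}
\begin{gathered}
v^2+\|u\|^2=2V+2rH,\qquad v'=\tfrac12\|u\|^2+rH+O(r^2\|f\|),\\
\nabla_\tau u=\nabla V-\tfrac12vu+O(r^2\|f\|).
\end{gathered}
\end{equation}

{\bf 3.2. Lemma.} Given $K$ and $\eta>0$ there is $\gamma>0$ with the following property. Suppose that $|v|$, $|H|$, $\|f\|\leq K$ and $\int(\|u\|^2+r)\d\tau\leq\gamma$ on an interval of $\tau$ of length at least 1. Then on this interval $V\leq K^2+2$, the quantities $\|u\|$, $\|\nabla V\|$, $|v^2-2V|$ are at most $\eta$, and $\sigma$ travels a length at most $\eta$.

{\bf Proof.} Consider a subinterval of length 1. On it $r\leq e^K\gamma$, and $\sigma$ moves by at most $\sqrt\gamma$. The energy relation gives $V\leq K^2/2+1$ at some point, hence $V\leq K^2+2$ everywhere if $\gamma$ is small. Then $u$ and $\nabla_\tau u$ are bounded, so $u$ is uniformly small. Integrating the last equation (\ref{mg}) shows that $\nabla V$ is small. Moreover $v^2-2V$ is small, so $v$ keeps a sign $\pm$ and stays away from zero.

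The analytic function $V$ has finitely many critical values in the compact set $V\leq K^2+2$. Along our interval it stays near one of them, $V_0$. The \L ojasiewicz inequality gives $|V-V_0|^\mu\leq C\|\nabla V\|$ with $1/2\leq\mu<1$. Set
$${\cal E}=v\mp\sqrt{2V_0}+c_1\langle u,\nabla V\rangle\pm C_1r,\qquad\Delta^2=\|u\|^2+\|\nabla V\|^2+r.$$
We have $\langle u,\nabla V\rangle'\geq\frac12\|\nabla V\|^2-C\|u\|^2-Cr$. For $c_1$ small and $C_1$ large, we get ${\cal E}'\geq c\Delta^2$ and $|{\cal E}|\leq C\Delta^{1/\mu}$. So the derivative of ${\rm sgn}({\cal E})|{\cal E}|^{1-\mu}$ is at least a constant times $\|u\|$. As ${\cal E}$ is small, so is the length. QED

If $H=f=0$, the term $r$ may be omitted from the hypothesis, by rescaling. The function ${\cal E}$ is adapted from \citet{HJ}. The \L ojasiewicz inequality was applied to the spin of a single collision solution by \citet{MM2}; see also \citet{WY}. We need an estimate which is uniform over solutions.

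{\bf 3.3. Proposition.} Consider the collision-free solutions of $\ddot q=\nabla U+f$ on $[0,1]$ such that $r$, $\|f\|$ and the action are at most $K$. On any compact subinterval of $]0,1[$, the curves $(q_i-q_j)/r_{ij}$ have uniformly bounded length.

{\bf Proof.} We use induction on $N$, the case $N=1$ being empty. The energy is bounded, since it is bounded at some time and $\dot H=\langle f,\dot q\rangle$. Take a sequence of solutions. We may assume that it converges uniformly to a path $q$. It is enough to bound the lengths near each $t_0\in\;]0,1[$.

Suppose $q(t_0)\neq0$. The bodies which coincide at $t_0$ form at least two clusters. Near $t_0$ the distances between clusters are bounded below, so the corresponding lengths are bounded by $C\int\|\dot q\|\d t$. The induction hypothesis applies to the relative motion in each cluster. This proves the Proposition under the additional assumption $r\geq1/K$.

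Suppose $q(t_0)=0$. The limit has finite action, so we can choose $t_1<t_0<t_2$ with $q(t_1)\neq0$ and $q(t_2)\neq0$. Along the sequence, $\ddot I$ is bounded in $L^1$ and $I$ is bounded. So $\dot I$ is bounded, and $v=\dot I/(2\sqrt r)$ is bounded at $t_1$ and $t_2$. Moreover
\begin{equation}\label{rint}
\int r\,\d\tau=\int r^{-1/2}\d t\leq C\sqrt{t_2-t_1},
\end{equation}
since $\int U\d t$ is bounded. The equation for $v'$ now shows that $v$ and $\int\|u\|^2\d\tau$ are bounded on $[t_1,t_2]$. In particular, a small neighborhood of $t_0$ is at a $\tau$-distance at least 2 from $t_1$ and $t_2$.

Cut this neighborhood into a bounded number of intervals on which $\int(\|u\|^2+r)\d\tau\leq\gamma$. Lemma 3.2 treats those of $\tau$-length at least 1. Each of the others lies in the middle third of an interval of $\tau$-length 3, on which $r$ varies by a bounded factor. After the rescaling $(q,t)\mapsto(q/r_0,t/r_0^{3/2})$, where $r_0$ is a value of $r$ on this interval, the size is bounded above and below, and the force and the action are bounded. The first case applies. QED

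{\bf 3.4. End of the proof of Theorem 2.4.} Near $t=0$ and $t=T$ the arcs stay uniformly away from the collisions. Elsewhere Proposition 3.3 applies. Let $d=2$. Count, for each direction in the plane, the instants at which a vector $q_i-q_j$ has this direction. The integral of this number over the directions is the sum of the lengths. So the projection along some regular direction is a braid diagram with a bounded number of crossings. There are finitely many such braids. QED

\sect{4. From an equilateral shape to a collinear shape}

{\bf 4.1. The planar equations.} Let $N=3$ and $d=2$. Take normalized Jacobi vectors $Q_1,Q_2\in\mathbb{C}$, with $Q_1$ proportional to $q_1-q_2$, and write
$$Q_1=re^{i\theta}(\cos y\cos x+i\sin y\sin x),\qquad Q_2=re^{i\theta}(\sin y\cos x+i\cos y\sin x),$$
with $|x|<\pi/2$ and $|y|<\pi/4$. The {\it shape} is $s=(x,y)$. The area of the triangle is proportional to $r^2\sin2x\cos2y$, and these coordinates cover all the nonflat triangles. We have
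$$\|\dot q\|^2=\dot r^2+r^2\bigl(\cos^22y\;\dot x^2+\dot y^2\bigr)+r^2\bigl(\dot\theta+\sin2y\;\dot x\bigr)^2.$$
We give the shapes the metric $\cos^22y\,\d x^2+\d y^2$. Assume $H\leq0$, call $J\geq0$ the angular momentum, and set $w=s'$, $\omega=J/\sqrt r$, $\beta=\sqrt{-2Hr}$. The equations of motion are
\begin{equation}\label{sys}
\begin{gathered}
\nabla_\tau w=\nabla V-\tfrac12vw+2\omega w^\perp,\qquad v^2+\omega^2+\beta^2+\|w\|^2=2V,\\
v'=\tfrac12(\|w\|^2+\omega^2-\beta^2),\qquad\omega'=-\tfrac12v\omega,\qquad\beta'=\tfrac12v\beta,
\end{gathered}
\end{equation}
where $w^\perp$ is $w$ turned by a right angle. The product $\varepsilon=\omega\beta=J\sqrt{-2H}$ is constant. We will also use
\begin{equation}\label{yth}
y''=V_y-\tfrac12vy'-\sin4y\;x'^2+2\omega\cos2y\;x',\qquad\theta'=\omega-\sin2y\;x'.
\end{equation}

For $\omega=\beta=0$ we get two systems in $z=(s,w)\in\R^4$, the {\it expanding} one where $v>0$ and the {\it contracting} one where $v<0$. Their rest points are the central configurations, with $w=0$. We use the equilateral ones $L_+$, $L_-$ and the collinear one $E$ which lies on $x=0$. An eigenvalue $\lambda V$ of the Hessian of $V$ gives the exponents $\frac v4(-1\pm\sqrt{1+8\lambda})$. At $E$ the Hessian is diagonal in $(x,y)$, since $V$ is even in $x$.

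{\bf 4.2. Equal masses.} In the rest of this section the masses are equal to 1. With $c=\cos2x\cos2y$ and $g=1-c/2$,
$$V=(1+c)^{-1/2}+\bigl(g+\tfrac{\sqrt3}2\sin2y\bigr)^{-1/2}+\bigl(g-\tfrac{\sqrt3}2\sin2y\bigr)^{-1/2}.$$
At $L_\pm=(\pm\pi/4,0)$ we have $V=3$ and the double value $\lambda=3/2$. At $E=(0,0)$ we have $V=5/\sqrt2$, with $\lambda=-7/5$ in the direction $x$ and $\lambda=29/5$ in the direction $y$.

On the segment $y=0$, $|x|\leq\pi/4$, the function $V$ increases with $c\in[0,1]$, and
$$V_{yy}=\tfrac92g^{-5/2}-2cg^{-3/2}+2c(1+c)^{-3/2},$$
$$V_{yy}-V_{xx}=(3+\tfrac32c^2)g^{-5/2}-3(1-c)(1+c)^{-3/2}.$$
The first expression is at least $(1+\frac54c)(\frac92-2c)$. The second is at most $18g^{-1/2}$, while $V\geq\frac52g^{-1/2}$. So on this segment
\begin{equation}\label{ineq}
V_{yy}\geq\tfrac92,\qquad V_{yy}-V_{xx}\leq\tfrac{36}5V.
\end{equation}

{\bf 4.3. Lemma.} The expanding system has an orbit $\Gamma$ from $L_+$ to $E$ lying in this segment. Along $\Gamma$, the two-dimensional unstable manifold of $L_+$ is transversal to the three-dimensional stable manifold of $E$.

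{\bf Proof.} The isosceles plane $y=y'=0$ is invariant. Follow in it the unstable branch of $L_+$ along which $x$ first decreases. As $v^2$ increases from 6 and $v^2\leq2V$, the shape cannot come back to $L_+$ or reach $L_-$. It converges to $E$. Set $p=x'$. Then $6\leq v^2\leq5\sqrt2$ and $p^2\leq5\sqrt2-6$. The normal variational equation is
$$y''+\tfrac12vy'-Wy=0,\qquad W=V_{yy}-4p^2\geq\tfrac15.$$
By the maximum principle it has no nonzero bounded solution. Since $E$ is a sink in the isosceles plane, this is the transversality. QED

{\bf 4.4. The constant $\kappa$.} Along $\Gamma$, define $\rho$ by $\rho'=-v\rho/2$ and $\rho(0)=1$. The function $\rho p$ decays exponentially at $-\infty$, because $(\sqrt{13}-1)/4>1/2$. It is $O(\rho^{3/2})$ at $+\infty$. Let $Y$ be the unique bounded solution of
\begin{equation}\label{Y}
Y''+\tfrac12vY'-WY=2\rho p.
\end{equation}
Its derivative is bounded, and $Y$, $Y'$ are $O(\rho^{3/2})$ at $+\infty$. We set
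$$\kappa=-2\int_\R pY\d\tau-\int_\R\frac{\rho p^2}{v^2}\d\tau.$$

{\bf 4.5. Proposition.} We have $\kappa>0$.

{\bf Proof.} Consider the positive form ${\cal Q}(Y,Z)=\int\rho^{-1}(Y'Z'+WYZ)\d\tau$ and the test function $Z=\rho p$. The decay rates above allow all the following integrations by parts. Equation (\ref{Y}) gives ${\cal Q}(Y,Y)=-2\int pY$ and ${\cal Q}(Y,Z)=-2\int\rho p^2$. From $p'=V_x-vp/2$ and $v'=p^2/2$ we get
$$(\rho^{-1}Z')'=V_{xx}p-\tfrac12p^3-vp',\qquad\int\rho vpp'=\tfrac14\int\rho p^2(v^2-p^2).$$
Using (\ref{ineq}) and $2V=v^2+p^2$, we deduce
$${\cal Q}(Z,Z)=\int\rho p^2\bigl(V_{yy}-V_{xx}+\tfrac14v^2-\tfrac{15}4p^2\bigr)\leq\tfrac{77}{20}\int\rho p^2v^2.$$
Expanding ${\cal Q}(Y+Z/12,Y+Z/12)\geq0$ gives
$$\kappa\geq\int\frac{\rho p^2}{v^2}\Bigl(4X-\frac{77}{20}X^2-1\Bigr)\d\tau,\qquad X=\frac{v^2}{12}\in\Bigl[\frac12,\frac35\Bigr].$$
The parenthesis is concave in $X$. Its values at the two ends are $3/80$ and $7/500$. QED

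\sect{5. The fall from a given triangle}

{\bf 5.1. Lemma.} For any masses and any nonflat shape $s_\A$, the contracting system has an orbit which starts above $s_\A$, stays among the nonflat shapes, and converges to $L_+$ or $L_-$. At its initial point, the stable manifold of this rest point is transversal to the plane $s=s_\A$.

{\bf Proof.} We reverse the time. Among all the paths from the triple collision to $\A$, of any duration, there is one of least action \citep{dLM}. Call it $q:[0,t_\A]\to\R^4$. By Marchal's theorem it is a collision-free solution for $t>0$. Its energy is zero, so $\langle q,\dot q\rangle>0$. Like any ejection solution it has $J=0$.

Suppose the triangle is flat at some $t>0$. Reflecting the earlier part of the path in its line gives another minimizer, which must be smooth. The velocities then lie in the line and the whole motion is collinear, which is absurd. A noncollinear ejection solution starts from an equilateral shape (see \citealt{SM}, Chapter 1). This proves the first assertion.

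Regard $q$ as the real $2\times2$ matrix with columns $Q_1,Q_2$. Newton's equation reads $\ddot q=-q{\cal A}(t)$ with ${\cal A}$ symmetric. The variational equation reads $\ddot\xi=-\xi{\cal A}+{\cal N}\xi$, where
$$\langle\xi,{\cal N}\xi\rangle=3\sum m_im_jr_{ij}^{-5}\bigl((q_i-q_j)\cdot(\xi_i-\xi_j)\bigr)^2\geq0.$$
The matrix $S=q^{-1}\dot q$ is symmetric because $J=0$, and $\dot S+S^2=-{\cal A}$. Hence
\begin{equation}\label{picone}
\frac{\d}{\d t}\langle\xi,\dot\xi-\xi S\rangle\geq\|\dot\xi-\xi S\|^2.
\end{equation}
By homogeneity, the quantity
\begin{equation}\label{alpha}
\alpha(\xi)=2\langle q,\dot\xi\rangle+\langle\dot q,\xi\rangle
\end{equation}
satisfies $\dot\alpha=3\delta H$, where $\delta H$ is the variation of the energy.

Take a vector tangent both to the invariant manifold and to the plane $s=s_\A$. It comes from a family of zero-energy ejection solutions. After rotating and rescaling these solutions, their variation $\xi$ satisfies $\xi(t_\A)=c_0\A$ for some real $c_0$. As $t\to0$ we have $\xi=O(t^{2/3})$, $\dot\xi=O(t^{-1/3})$ and $S=O(t^{-1})$. So $\alpha=0$, and $\langle\xi,\dot\xi-\xi S\rangle$ tends to zero. At $t_\A$ we find
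$$0\leq\langle\xi,\dot\xi-\xi S\rangle=-\tfrac32c_0^2\langle q,\dot q\rangle.$$
Thus $c_0=0$, and (\ref{picone}) gives $\dot\xi=\xi S$ everywhere. As $\xi(t_\A)=0$, we have $\xi=0$. QED

The local version of this graph property, near the rest point, is in \citet{MMS}.

\sect{6. Two kinds of long passage}

The masses are now close to 1, and $\varepsilon>0$. We replace $\tau$ by a variable $\chi$ adapted to the passage through a minimum or a maximum of $r$:
$$\begin{array}{llll}
\hbox{near }L_\pm:&\sinh\chi=v/\omega,&R^2=v^2+\omega^2,&2R\chi'=R^2+\|w\|^2-\beta^2,\\[2pt]
\hbox{near }E:&\sinh\chi=-v/\beta,&R^2=v^2+\beta^2,&2R\chi'=R^2-\|w\|^2-\omega^2.
\end{array}$$
We call $\chi=0$ the {\it pericenter} in the first case and the {\it apocenter} in the second. In both cases $R^2+R^{-2}\varepsilon^2\cosh^2\chi=2V-\|w\|^2$. When $w$ and $\varepsilon\cosh\chi$ are small, we take the root $R$ close to $\sqrt{2V}$. Then $(z,\chi,\varepsilon)$ determines $(v,\omega,\beta)$, and $\chi'$ is bounded above and below by positive constants. System (\ref{sys}) becomes
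\begin{equation}\label{chi}
\frac{\d z}{\d\chi}=F\bigl(z,\tanh\chi,1/\cosh\chi,\varepsilon\cosh\chi\bigr),
\end{equation}
where $F$ is smooth and vanishes when $z$ is the rest point.

In the next two lemmas $\delta$ is small, $-\chi_0$ and $\chi_1$ are large, and $\varepsilon\cosh\chi\leq\delta$ on $[\chi_0,\chi_1]$. The constants $C$ do not depend on these data or on the masses.

We use the following standard fact \citep{coppel,palmer}. Suppose that a linear system has hyperbolic limits at $\pm\infty$ with stable spaces of the same dimension, and has no nonzero bounded solution. Then it has an exponential dichotomy on $\R$, with any rate smaller than the moduli of the real parts of the limit exponents. For our second order systems, the limit stable and unstable spaces are graphs over the positions. So the Green function of the Dirichlet problem on $[\chi_0,\chi_1]$ decays at the same rate, uniformly in $\chi_0$ and $\chi_1$.

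{\bf 6.1. Lemma (equilateral passage).} Given shapes $s_0$, $s_1$ within $\delta$ of $L=L_\pm$, equation (\ref{chi}) has a unique solution with $s(\chi_0)=s_0$, $s(\chi_1)=s_1$ and
$$|z-L|\leq C\delta\bigl(e^{-\frac65(\chi-\chi_0)}+e^{-\frac65(\chi_1-\chi)}\bigr).$$
It depends continuously on all the data.

{\bf Proof.} Linearize at $L$ for equal masses and $\varepsilon=0$. The limit exponents at $\pm\infty$ are $\frac12(\mp1+\sqrt{13})$ and $\frac12(\mp1-\sqrt{13})$. Their moduli exceed $5/4$. A bounded solution is therefore $O(e^{-2.3|\chi|})$.

The reference motion is Lagrange's parabolic solution, with $r$ proportional to $\cosh^2\chi$. A variation $\delta s$ corresponds to a displacement $\xi$ orthogonal to the complex line of the configuration, with $\|\xi\|=r\|\delta s\|$. In this direction the Hessian of $U$ is $(\lambda-1)V/r^3$, so $\ddot\xi=\frac32r^{-3}\xi$. Thus $\|\xi\|^2$ is convex in $t$. It tends to zero at both ends, so it vanishes.

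The Green function is consequently $O(e^{-\frac54|\chi-\tilde\chi|})$. The remaining terms of (\ref{chi}) vanish at $L$ and have a small Lipschitz constant. The contraction principle applies in the norm with the stated weight. QED

Near $E$ we use the {\it bending variable} $\zeta=x-ix'$. Let $\lambda$ be the eigenvalue of the direction $x$ and set $\nu=\sqrt{-2\lambda-1/4}$. For equal masses $\nu^2=51/20$.

{\bf 6.2. Lemma (collinear passage).} Assume $1/2\leq|\chi_0|/\chi_1\leq2$ and set $\phi=e^{-(\chi-\chi_0)/2}+e^{-(\chi_1-\chi)/2}$. Prescribe $(\zeta,y)$ at $\chi_0$ and at $\chi_1$, within $\delta$ of their values at $E$. There is a unique function $z$ with these boundary values which satisfies $|z-E|\leq C\delta\phi$, solves (\ref{chi}) on each side of $\chi=0$, and has $y$ and $y'$ continuous at $0$. It depends continuously on all the data.

Let each prescribed value of $\zeta$ vary in a fixed disk of radius $\delta/4$ whose center has modulus $\delta/2$. Then, for continuous determinations of the logarithms,
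\begin{equation}\label{log}
\log\zeta(0^-)=(-\tfrac12+i\nu)|\chi_0|+O(1),\qquad\log\zeta(0^+)=(-\tfrac12-i\nu)\chi_1+O(1),
\end{equation}
where the bounds depend only on $\delta$.

{\bf Proof.} For $\varepsilon=0$ the linearization splits into two equations $h_{\chi\chi}-\tanh\chi\;h_\chi=2\lambda h$. In the direction $y$, $\lambda$ is close to $29/5$ and the maximum principle excludes bounded solutions. The Green function is $O(e^{-2|\chi-\tilde\chi|})$, so it acts boundedly in the norm with weight $\phi$.

In the direction $x$, the substitution $h=\sqrt{\cosh\chi}\;\tilde h$ gives $\tilde h_{\chi\chi}+(\nu^2+O(e^{-2|\chi|}))\tilde h=0$. So the resolvent $\Phi(\chi,\tilde\chi)$ has norm at most $C\sqrt{\cosh\chi/\cosh\tilde\chi}$, and the solutions of the linear equation satisfy (\ref{log}).

We solve for $\zeta$ forward from $\chi_0$ and backward from $\chi_1$. Since $\varepsilon\cosh\chi\leq2\delta\phi$, the remaining terms of (\ref{chi}) are $O(\delta^2\phi^2)$, with Lipschitz constant $O(\delta\phi)$. The assumption on $|\chi_0|/\chi_1$ gives $\int_{\chi_0}^0e^{(\chi-\chi_0)/2}\phi^2\d\chi\leq6$, and the similar bound on $[0,\chi_1]$. The contraction principle applies, and
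$$\zeta(0^-)=\Phi(0,\chi_0)\bigl(\zeta(\chi_0)+O(\delta^2)\bigr),\qquad\zeta(0^+)=\Phi(0,\chi_1)\bigl(\zeta(\chi_1)+O(\delta^2)\bigr).$$
For small $\delta$ the parentheses stay in fixed disks which avoid the origin. This proves (\ref{log}). QED

{\bf 6.3. Limits.} Suppose that at one end of a passage $|\chi|\to\infty$ and $\varepsilon\cosh\chi\to0$. Translate this end to the origin. Any limit of the solutions solves the expanding or the contracting system on a half-line and, by the bounds above, converges to the rest point. So the value of $z$ at this end tends to the point of the local stable or unstable manifold which has the prescribed coordinates. These manifolds are graphs over $s$ at $L_\pm$ and over $(\zeta,y)$ at $E$. The convergence is uniform in the other data.

\sect{7. Proof of Theorem 2.2}

{\bf 7.1. The chain.} Fix $\delta$. Choose times $\tau_-<0<\tau_+$ such that $\Gamma$ is in the local unstable manifold of $L_+$ at $\tau_-$, with $|s-L_+|=\delta/2$, and in the local stable manifold of $E$ at $\tau_+$, with $|\zeta|=\delta/2$. Let $\Sigma$ be a small closed three-dimensional ball transversal to $\Gamma$ at $\Gamma(0)$.

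A {\it transition} is a solution of (\ref{sys}) on $[\tau_-,\tau_+]$ with $z(0)\in\Sigma$, with $v>0$, and with $\omega$, $\beta$ small. We also use the three other kinds of transition obtained from $\Gamma$ and $\Sigma$ by $x\mapsto-x$ and by time reversal. A {\it fall} is a solution which starts at $\A$, with $v<0$ and with $w$ in a small closed disk around the value given by Lemma 5.1. We follow it during a fixed interval of $\tau$, after which it is well inside the neighborhood of Lemma 6.1. A {\it rise} to $\B$ is defined symmetrically.

Given an integer $k$, our chain begins with a fall and an equilateral passage. Then it repeats $k$ times the block
\begin{center}
expanding transition, collinear passage,\\ contracting transition, equilateral passage,
\end{center}
and it ends with a rise. The first and last equilateral passages have the orientations of $\A$ and $\B$. The others are at $L_+$.

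Let $M$ be a large integer. The parameters are $H<0$ and $a>0$. We set
$$\varepsilon=ae^{-\pi M/\nu},\qquad J=\varepsilon/\sqrt{-2H}.$$
The unknowns are the values of $w$ at $\A$ and at $\B$ and, for $j=1,\dots,2k$, a point $z_j$ of the $j$th section and a number $\ell_j\in[-D,D]$. The $j$th transition passes through $z_j$ with $\omega=\omega_j=ae^{\ell_j}$ and $\beta=\varepsilon/\omega_j$. At its ends,
\begin{equation}\label{ends}
|\chi|=-\log\omega_j+O(1)\ \hbox{ near }L_\pm,\qquad|\chi|=\pi M/\nu+\ell_j+O(1)\ \hbox{ near }E.
\end{equation}
The fall, the rise and the transitions provide the boundary data of the passages. The pieces form a true solution if the following equations hold.

(a) At both ends of each equilateral passage, $w$ agrees with its value on the neighboring piece.

(b) At both ends of each collinear passage, $y'$ agrees with its value on the neighboring piece.

(c) In each collinear passage, $\log\zeta(0^-)-\log\zeta(0^+)=2\pi iM$.

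This solution stays away from the binary collisions, and $r>0$ along it. It starts at $\A$ and ends at a triangle obtained from $\B$ by a rotation.

{\bf 7.2. The degree.} By (\ref{log}) and (\ref{ends}), equation (c) for the $n$th block is
$$\tfrac12(\ell_{2n}-\ell_{2n-1})+i\nu(\ell_{2n-1}+\ell_{2n})+O(1)=0.$$
The bound on the last term does not depend on $D$, as long as $ae^D$ is small and $M$ is large. We fix $D$ so large that the invertible linear part dominates on the boundary of $[-D,D]^2$.

Three of the scalar equations (a), (b) are attached to each transition. Let $a\to0$ and $M\to\infty$, and let the masses tend to 1. By 6.3 these three equations converge uniformly to equations in $z_j$ alone. The limit equations say that $z_j$ is on both invariant manifolds. By Lemma 4.3 they have a single zero, which is nondegenerate, if $\Sigma$ is small enough.

Two equations (a) are attached to the fall. For fixed masses, let $M\to\infty$ and then $H\to0$. These equations converge uniformly to equations in the initial value of $w$ alone. By Lemma 5.1 these have a single zero, which is nondegenerate, if the disk is small enough. The same holds for the rise.

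Call ${\cal F}$ the map whose zeros are the solutions of (a), (b), (c). The linear homotopy from ${\cal F}$ to the product of the limit maps and of the linear parts has no zero on the boundary of the domain. So {\it ${\cal F}$ has Brouwer degree $\pm1$} under the following conditions: $a$ is small and the masses are close to 1, independently of $k$, $\A$ and $\B$; $H$ is in a compact subset of an interval $]H_*,0[$, where $H_*$ depends on $\A$, $\B$ and the masses; and $M$ is large.

It remains to adjust the rotation and the flight time. Let $\Theta_j$ be the increase of $\theta$ between the pericenter and the apocenter which surround the $j$th transition.

{\bf 7.3. Lemma.} Fix a sufficiently small $a$. If the masses are close enough to 1 and $M$ is large enough, every zero of ${\cal F}$ satisfies
$$\tfrac12\kappa\omega_j<\Theta_j-\pi<2\kappa\omega_j.$$
The condition on the masses depends only on $a$.

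{\bf Proof.} For fixed $a$, let $M\to\infty$ and let the masses tend to 1. Lemmas 6.1 and 6.2 give integrable bounds on $w$ and $\omega$. Along a subsequence, our piece of orbit and its angle therefore converge to a half-orbit of the equal mass problem with $\beta=0$ and to its angle $\Theta$.

The equal mass problem has the symmetries $(x,y)\mapsto(-x,-y)$ and $(\tau,x,\theta)\mapsto(-\tau,-x,-\theta)$. They preserve $J$ and $\Theta$. So we may assume that the half-orbit starts at a pericenter near $L_+$, crosses $\Sigma$ at $\tau=0$ with $\omega=\omega_0\in[ae^{-D},ae^D]$, and converges to $E$. It is enough to prove that $(\Theta-\pi)/\omega_0\to\kappa$ as $a\to0$, for any such half-orbits.

In the equilateral passage, $e^{-\chi_1}$ is comparable to $a$ and $e^{\chi_0}=O(a)$. So for $0\leq\chi\leq\chi_1$
\begin{equation}\label{tail}
|z-L_+|\leq C\bigl(a^{6/5}+e^{-\frac65(\chi_1-\chi)}\bigr),\qquad\omega\leq Ce^{-\chi}.
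\end{equation}
For $\tau\geq0$, the quantities $|z-E|$ and $\omega/a$ decay exponentially, uniformly in $a$. As $a\to0$, any limit of $z(0)$ lies on both invariant manifolds, so it is $\Gamma(0)$. Hence $z-\Gamma$ tends to zero uniformly on the whole half-orbit, and $\omega/\omega_0\to\rho$ locally uniformly.

Since $V$ is even in $y$, the first equation (\ref{yth}) may be written
$$y''+\tfrac12vy'-\tilde Wy=2\omega\cos2y\;x',$$
where $\tilde W-W$ tends uniformly to zero. By (\ref{tail}) the right-hand side is $O(a)$. Moreover $y=O(a^{6/5})$ at the pericenter and $y\to0$ at infinity. The maximum principle gives $y=O(a)$. Any local limit of $y/\omega_0$ is then a bounded solution of (\ref{Y}), so $y/\omega_0\to Y$.

For $\beta=0$, system (\ref{sys}) gives
$$2\Bigl(\arctan\frac v\omega\Bigr)'=\omega+\frac{\omega\|w\|^2}{v^2+\omega^2}.$$
The arctangent goes from $0$ to $\pi/2$. By the second equation (\ref{yth}),
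$$\frac{\Theta-\pi}{\omega_0}=-\int\frac{\sin2y}{\omega_0}\,x'\d\tau-\int\frac{\omega}{\omega_0}\,\frac{\|w\|^2}{v^2+\omega^2}\d\tau.$$
In these integrals, the term $a^{6/5}$ of (\ref{tail}) contributes $O(a^{6/5}\log(1/a))$. The other term gives integrands which are $O(e^{-\frac65(\chi_1-\chi)})$ and $O(e^{-\frac75(\chi_1-\chi)})$. By dominated convergence the limit is $\kappa$. QED

{\bf 7.4. The rotation and the flight time.} Fix a small $a_+$ and set $a_-=e^{-2D}a_+/8$. Fix the neighborhood of the equal masses so that 7.2 holds for $a\in[a_-,a_+]$ and Lemma 7.3 holds for $a=a_\pm$. Set $P=\kappa e^{-D}a_+$, which is positive by Proposition 4.5. At a zero of ${\cal F}$,
$$\sum_j(\Theta_j-\pi)<\tfrac12kP\ \hbox{ if }a=a_-,\qquad\sum_j(\Theta_j-\pi)>kP\ \hbox{ if }a=a_+.$$
The angle described during half an equilateral passage is bounded by an absolute constant. The angles described during the fall and the rise are within 1 of fixed numbers, if the disks and $|H_*|$ are small and $M$ is large. So the rest of the total angle is within an absolute constant $C_0$ of a number which depends only on $\A$, $\B$ and the masses.

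Fix $k$ with $kP/2>2\pi+2C_0$. We can then choose $\Theta^*\equiv\theta_\B-\theta_\A$ modulo $2\pi$ such that, at any zero of ${\cal F}$, the total angle $\Theta_{\rm tot}$ is less than $\Theta^*$ if $a=a_-$ and greater than $\Theta^*$ if $a=a_+$.

The total time is $T_{\rm tot}=(-2H)^{-3/2}\int\beta^3\d\tau$. In a collinear passage $\beta=R/\cosh\chi$. In an equilateral passage $\beta=\varepsilon\cosh\chi/R$, with $\varepsilon\cosh\chi\leq\delta$. The other pieces have fixed $\tau$-lengths and small $\beta$. So the integral lies between two positive constants $c_2<C_2$ independent of $H$ and $M$. Restrict $H$ by
$$\frac{c_2}{2T}\leq(-2H)^{3/2}\leq\frac{2C_2}T.$$
If $T$ exceeds some ${\cal T}$, this interval is included in $]H_*,0[$. We have $T_{\rm tot}<T$ at its left end and $T_{\rm tot}>T$ at its right end.

Now include $a$ and $H$ among the unknowns. The functions $\Theta_{\rm tot}$ and $T_{\rm tot}$ are defined and continuous on the whole domain, as sums over the pieces. Let $(\bar a,\bar H)$ be the center of the rectangle of parameters. The linear homotopy from
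$$({\cal F},\ \Theta_{\rm tot}-\Theta^*,\ T_{\rm tot}-T)\qquad\hbox{to}\qquad({\cal F},\ a-\bar a,\ H-\bar H)$$
has no zero on the boundary. The second map has degree $\pm1$, so the first has a zero.

This zero is an arc from $\A$ to $\B$ with flight time $T$. We obtain one for every large $M$, and its angular momentum is positive and comparable to $e^{-\pi M/\nu}$. So there are infinitely many distinct arcs. QED

\sect{8. Proof of Theorem 2.3}

{\bf 8.1. Classical facts.} Let $\sigma_L$ be an equilateral configuration of size 1 and set $v_L=\sqrt{2V_L}$. The group $G=SO(3)$ if $d=3$, or $G=O(2)$ if $d=2$, acts simply transitively on such configurations. They are the minima of $V$, and are nondegenerate modulo $G$. We use the following facts; see \citet{SM}, Chapter 1, and \citet{MMS} for the description by rest points.

(i) A solution can be extended through the binary collisions, as long as it meets no triple collision. Its state at any time without collision depends analytically on the initial state. The initial states which lead to a binary collision form a set of measure zero.

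(ii) If a noncollinear solution ends in triple collision, then $v\to-v_L$ and $\sigma\to g\sigma_L$ for some $g\in G$. For given $g$ and given collision time, these solutions form an analytic family with three parameters, one of which is the energy.

(iii) The zero-energy solutions with $r\to\infty$ and $\sigma\to g\sigma_L$ form an analytic stable manifold for (\ref{mg}). Along them $\sigma-g\sigma_L$, $u$ and their variations within this manifold are $O(r^{-1/2})$.

From now on solutions are extended as in (i). The proof of Lemma 3.2 applies to them. We call {\it swing} a zero-energy solution defined on $\R$ such that $\sigma\to g_\pm\sigma_L$ as $t\to\pm\infty$. On any zero-energy solution $v$ increases, and $r$ is unbounded in each direction of time where there is no triple collision. So by Lemma 3.2, a zero-energy solution with $|v|\leq v_L$ and without triple collision is a swing.

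{\bf 8.2. Lemma.} For the masses of Theorem 2.3, the set ${\cal Z}\subset G$ of the elements $g_-^{-1}g_+$ given by the swings has measure zero.

{\bf Proof.} By (i) and (iii), the collision-free states of the swings form a countable union of analytic manifolds on which $g_\pm$ are analytic. The quantity (\ref{alpha}) is a one-form on the zero energy level. It is invariant under the flow, also through the binary collisions by continuity. In our variables
$$\alpha=\sqrt r\,\bigl(2\d v-\langle u,\d\sigma\rangle\bigr).$$
By (iii) and the energy relation, $\alpha$ vanishes on the variations which fix $g_+$. Likewise it vanishes on those which fix $g_-$. On an infinitesimal rotation $\Omega$ its value is $-\langle J,\Omega\rangle$. So along a manifold of swings
$$\langle J,\ \d g_+\,g_+^{-1}-\d g_-\,g_-^{-1}\rangle=0.$$
The points where $J\neq0$ are thus critical for the map $g_-^{-1}g_+$, and Sard's theorem applies. If $J=0$ and $d=3$, the motion is planar. Then $g_-^{-1}g_+$ preserves the plane of $\sigma_L$, and such elements form a set of measure zero.

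There remains the case $J=0$, $d=2$. Modulo scaling and time shift, the nonhomothetic zero-energy solutions with $J=0$ and given $g_-$ form a circle: they are the orbits of a two-dimensional unstable manifold. As $v>-v_L$, they have no triple collision. The swings among them are those with $v\leq v_L$, so they form a closed subset. By Lemma 3.2, a swing close to a given one enters the same local stable manifold. This subset is therefore analytic. It is finite or it is the whole circle, and in the latter case all the swings end with the same orientation. It is enough to exclude the latter case for equal masses, since the existence of an orbit on which $v$ exceeds $v_L$ is an open condition.

Take masses equal to 1, and suppose that the two isosceles orbits issuing from $L_+$ are swings. On them $y=0$, and $x$ moves monotonically between bounces at $\pm\pi/2$. If $l$ is the length traveled by $x$, then $\d v/\d l=\frac12\sqrt{2V-v^2}$. As $V\geq3$, the total length is less than $2\pi$. So it is $\pi/2$, $\pi$ or $3\pi/2$.

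At a distance $l\leq\pi/4$ from a binary collision we have $V\leq2+\pi/(4l)$. So a trip from $L_\pm$ to the collision and back increases $v$ by at most
$$\int_0^{\pi/4}\sqrt{4+\frac\pi{2l}}\,\d l=\frac\pi2\int_0^1\sqrt{4t^2+2}\,\d t\leq\frac\pi2\sqrt{\frac{10}3}<2.9.$$
Consider the orbit which first moves towards $E$. For $l\leq\pi/2$ we have $2V<8$, so $\arcsin(v/\sqrt8)$ increases from $-\pi/3$ to at most $-\pi/12$. Thus $v<-0.7$ at $l=\pi/2$, and $v<2.2<\sqrt6$ at $l=\pi$. This orbit must have length $3\pi/2$ and end at $L_+$.

The other orbit must then also end at $L_+$, which forces its length to be $\pi/2$. But $-\sqrt6+2.9<\sqrt6$. This is a contradiction. QED

{\bf 8.3. The limits of arcs.} Consider a sequence of arcs $q_n$ with flight time $T$, whose ends converge to nonflat triangles $\A$, $\B$ satisfying (\ref{short}). By 3.1 we may assume that the terminal states converge and that $q_n$ converges uniformly to a path $q$.

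{\it The path $q$ has at most one triple collision.} Otherwise $I_n$ has an interior maximum between two times at which it tends to zero. At this maximum $4H_n+2U\leq0$, so $H_n<0$ and $r_n\geq V_L/(2|H_n|)$. Since $\ddot I_n\geq4H_n$, each of the two times is at a distance at least $V_L(2|H_n|)^{-3/2}-o(1)$ from the maximum. In the limit $2T^2|H|^3\geq V_L^2$. This contradicts (\ref{Hb}) and (\ref{short}).

Suppose there is a triple collision at $t_0$. Before and after $t_0$ the path $q$ is a solution, with the same energy on both sides. By (ii), $\sigma$ has limits $g_\pm\sigma_L$ as $t\to t_0^\pm$.

{\it We claim that $g_-^{-1}g_+\in{\cal Z}$.} Take $t_-<t_0<t_+$ close to $t_0$. By (\ref{mg}) and (\ref{rint}), on each subinterval of $[t_-,t_+]$ the increase of $v_n$ is $\frac12\int\|u_n\|^2\d\tau$, up to an error which is uniformly small with $t_+-t_-$. Moreover $v_n(t_\pm)$ is close to $\pm v_L$.

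Rescale $q_n$ so that its minimal size is 1 and is reached at time zero. The rescaled action is bounded on $[0,1]$. So the rescaled states at suitable times of $[0,1]$ have a collision-free limit point. By (i), a subsequence converges to a zero-energy solution with $r\geq1$ and $|v|\leq v_L$. This is a swing.

Between a late time of this swing and $t_+$, the increase of $v_n$ is small. By Lemma 3.2, $\sigma_n$ moves arbitrarily little there. So the swing ends along $g_+\sigma_L$. In the same way it starts along $g_-\sigma_L$, which proves the claim.

{\bf 8.4. End of the proof.} Call $(\A,\B)$ exceptional if one of the triangles is flat, or if it is the pair of ends of a degenerate arc, or if it is a limit of ends of arcs whose least mutual distance tends to zero. By 3.1 the exceptional set is closed. Over its complement, the map which sends an arc to its ends is a proper local diffeomorphism, hence a finite covering. We have to show that the exceptional set has measure zero.

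The degenerate arcs give a set of measure zero by Sard's theorem. The limits with only binary collisions give a set of measure zero by (i), since the map from the initial state to the pair of ends is analytic between spaces of the same dimension $4d$.

Consider finally the limits with a triple collision. By (ii) they belong to an analytic family parametrized by the collision time, the energy, two further parameters on each side, and $(g_-,g_+)$. Its dimension is $6+2\dim G=4d$, and the pair of ends is an analytic function on it. By 8.3 and Lemma 8.2, our limits form a subset of measure zero of this family. So their ends form a set of measure zero. QED

\end{document}
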